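\documentclass[aps,prl,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{An Arrhenius ceiling on glass viscosity at any nonzero stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on ultrastable glasses suggest that viscosity does not diverge at a finite temperature, but they are indirect and cover a bounded temperature interval. We prove a bound valid down to absolute zero, for mixtures of Lennard-Jones or soft-sphere type under Brownian or inertial Langevin dynamics. When an equilibrated sample is sheared through a fixed strain at mean stress $\sigma$, its viscosity cannot exceed $\sigma\exp[E/(T\sigma^4)]$, where $E$ depends neither on temperature nor on sample size. The bound extends to glasses of any age and to steady flow, under an explicit condition on the pair distribution inside the repulsive core. The proof rests on the rigid rotation of a spherical region, which releases stress without any structural relaxation of its interior. At fixed stress, this excludes the Vogel-Fulcher-Tammann law, as well as its non-divergent competitors with unbounded activation energy. A divergence of the zero-stress viscosity at $T_0$ would require the Newtonian range of stresses to close, in the Vogel-Fulcher-Tammann case at least as fast as $(T-T_0)^{1/4}$.
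\end{abstract}
\maketitle

\section{Significance}
Can cooling alone make a viscosity infinite? Measurements cannot decide, since a divergence could always lie below the last temperature reached. We address the question from the equations of motion of standard model glass-formers. Because their forces are unchanged by rotations, a stressed sample has a way to yield whose barrier stays bounded upon cooling. At any given nonzero stress, the viscosity of a sample prepared in equilibrium therefore grows no faster than an Arrhenius law, whether or not an ideal glass phase exists.

\section{Introduction}
The viscosity of a fragile liquid rises so steeply on cooling that its customary description, the Vogel-Fulcher-Tammann (VFT) law, extrapolates to infinity at a temperature $T_0>0$. Data above the glass transition temperature $T_g$ are also described by functions with no such singularity \cite{hecksher,elmatad,mauro}, while direct equilibration far below $T_g$ takes too long.

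Pogna \textit{et al.} \cite{pogna} entered this region with vapor-deposited indomethacin. They converted sound velocities into equilibrium viscosities through an empirical correlation between fragility and the non-ergodicity factor. Down to 34 K below $T_g$ they found a fragile-to-strong departure from the VFT law, and argued that flow does not stop at finite temperature. Later measurements on an ultrastable polymer extended the test to the vicinity of the Kauzmann temperature \cite{yoon}, and deeply equilibrated simulations show apparent activation energies that level off \cite{ciamarra}. Each of these studies concerns particular materials over a finite temperature range.

General theoretical results are scarcer. The self-diffusion coefficient of Brownian hard-core particles is known to be positive \cite{osada}, but a tracer can also diffuse through a solid. Relaxation times of spin systems are bounded in terms of a static length \cite{montanari}, which may itself diverge. The closest work to ours is by Sausset, Biroli and Kurchan \cite{sbk}, who argued that any stressed solid flows by nucleating unstressed droplets, over a barrier of order $\sigma^{-4}$ at most in three dimensions (see also \cite{nath}). Their estimate is heuristic. It assumes that the droplet can be rearranged at the pace set by a microscopic time, and this is precisely what a dynamical singularity would put in doubt.

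Here we prove a bound with their exponent, uniformly in temperature, by a mechanism that needs no such assumption. We consider particles with a power-law core and forces of finite range. With a smooth cutoff, this class contains the Kob-Andersen mixture \cite{ka} and the polydisperse soft spheres used to prepare ultrastable glasses in simulations \cite{ninarello}.

\section{Results}
We place $N=\rho V$ particles in a periodic cell of volume $V=L^3$. The interaction range and Boltzmann's constant are set to one, and the energy unit is chosen so that $0<T\le1$. The potential energy is $U=\sum_{i<j}\phi_{ij}(r_{ij})$. Each $\phi_{ij}$ is twice continuously differentiable on $r>0$, vanishes for $r\geq1$, and for $r<1$ obeys
\begin{equation}
\phi_{ij}\ge a_1r^{-n}-a_2,\qquad |\phi_{ij}|+r|\phi_{ij}'|+r^2|\phi_{ij}''|\le a_2r^{-n},
\label{pot}
\end{equation}
with fixed $a_1,a_2>0$ and $n>3$. Attractions and any number of species are allowed.

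The cell is sheared at a constant rate $\dot\gamma>0$ up to a strain $\Gamma\ge1$. The motion is either Brownian, or inertial with a Langevin thermostat of arbitrary friction $\zeta>0$ (Materials and Methods). From the ensemble-averaged shear stress $\sigma$ we define the mean stress and the viscosity of the run,
\begin{equation}
\bar\sigma=\frac1\Gamma\int_0^\Gamma|\sigma|\,d\gamma,\qquad \eta=\bar\sigma/\dot\gamma .
\end{equation}

\textbf{Theorem 1.} \textit{There is a constant $E$, depending only on $a_1,a_2,n,\rho,\zeta$ and $\Gamma$, with the following property. Let $0<T\le1$, $0<s\le1$, and}
\begin{equation}
L\ge E s^{-2},\qquad \dot\gamma\le\exp\left(-\frac{E}{Ts^4}\right).
\label{slow}
\end{equation}
\textit{If the sample starts in Gibbs equilibrium at temperature $T$, then $\bar\sigma<s$.}

The choice $s=\bar\sigma$ must therefore violate Eq.~\ref{slow}. This gives our main result,
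\begin{equation}
\eta\le\bar\sigma\,\exp\left(\frac{E}{T\bar\sigma^{4}}\right)\qquad\text{whenever}\quad (E/L)^{1/2}\le\bar\sigma\le1 .
\label{main}
\end{equation}
The lower limit on the stress disappears for macroscopic samples. Nothing is assumed about the equilibrium phase, which may be a liquid, a crystal or an ideal glass.

A metastable liquid, a vapor-deposited glass and a steadily flowing sample are not Gibbs states. To include them, let $h_0$ be the initial free energy per volume in excess of equilibrium, and let
\begin{equation}
\kappa=\frac1V\Big\langle\sum_{i\ne j:\ r_{ij}<r_*}r_{ij}^{-n}\Big\rangle=\rho^2\int_{r<r_*}r^{-n}g(\mathbf r)\,d^3r .
\end{equation}
Here $g$ is the pair distribution during the run, so $\kappa$ measures the energy stored in pairs closer than a chosen radius $r_*$. Its average over the run is $\bar\kappa$.

\textbf{Theorem 2.} \textit{There is a constant $C$, and for each $0<r_*\le1$ a constant $E_*$, both otherwise depending only on $a_1,a_2,n,\rho,\zeta$, with the following property. If $0<T\le1$, $0<s\le1$, and Eq.~\ref{slow} holds with $E_*$ in place of $E$, then for every initial state of finite free energy and every $\Gamma\ge1$}
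\begin{equation}
\bar\sigma\le s\,(1+h_0/\Gamma)+C\bar\kappa .
\label{any}
\end{equation}

Suppose that $\Gamma\ge h_0$ and that core overlaps are small, in the sense that $\bar\kappa\le\bar\sigma/(2C)$. The choice $s=\bar\sigma/5$ then yields Eq.~\ref{main} with $E=5^4E_*$. This constant does not depend on $\Gamma$, so steady flow is included. The condition on $\bar\kappa$ involves only equal-time structure, and $r_*$ may be placed as deep inside the core as desired.

Both theorems come from one construction. In a stressed sample, open a thin gap around a sphere of radius $R$, at a cost of order $R^2$. The sphere no longer interacts with its surroundings and can be turned rigidly at no further cost. A quarter turn reverses its shear stress. The sphere and the matrix cannot be in mechanical balance both before and after the turn, so in one of the two orientations a small deformation releases an energy of order $\sigma^2R^3$. The gain exceeds the cost once $R$ is of order $\sigma^{-2}$, and the barrier is then of order $\sigma^{-4}$. Away from the gap, no particle changes its neighbors.

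We do not assume that the system follows this path. Its mere existence forces a minimum rate of dissipation in any stressed state. For Brownian motion, every state satisfies
\begin{equation}
|\sigma|\le C\,(R^{-1/2}+h)+e^{CR^2/T}\,\delta
\label{tradeoff}
\end{equation}
for $C\le R\le L/10$, where $h$ is the excess free energy and $\delta$ the dissipated power, both per volume. A slow shear supplies only the power $\sigma\dot\gamma$, too little to sustain a large stress.

\section{Discussion}
At fixed stress, Eq.~\ref{main} bounds $T\ln\eta$ from above over the whole temperature range. The absence of a finite-temperature arrest, inferred in \cite{pogna} from an empirical correlation, thus becomes a theorem for stressed model glass-formers. The theorem also excludes more than a divergence. The parabolic law \cite{elmatad} and the law of Mauro \textit{et al.} \cite{mauro} are finite at every $T>0$, yet for both $T\ln\eta$ grows without limit. Neither can persist to low temperature at fixed stress.

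The same bound constrains fragility. If the Arrhenius plot at fixed stress, $\ln\eta$ against $1/T$, is convex, its slope cannot exceed $E/\bar\sigma^4$ and must tend to a finite limit. If it is not convex, its slope decreases somewhere on cooling. In both cases the growth of the apparent activation energy is interrupted, in line with the trends reported in \cite{pogna,yoon,ciamarra}.

The quantity inferred in \cite{pogna} is the zero-stress viscosity $\eta_0$. No bound on $\eta_0$ alone can be expected in a class of materials that includes crystals, and we do not claim one. Equation~\ref{main} does, however, tie $\eta_0$ to the width of the Newtonian regime. Let $\sigma_N\le1$ be a stress at which a macroscopic sample still has $\eta\ge\eta_0/2$. Then
\begin{equation}
T\,\sigma_N^4\,\ln(\eta_0/2)\le E .
\end{equation}
If the Newtonian regime extends to a temperature-independent stress, $\eta_0$ is itself at most Arrhenius. Conversely, a VFT law for $\eta_0$ forces $\sigma_N=O[(T-T_0)^{1/4}]$. A shear-thinning stress that decreases on cooling has been predicted within random first-order transition theory \cite{bb}. Our result shows that any theory with a divergence must make this stress vanish.

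The scope of the proof should be kept in view. It concerns thermostatted particles with pair forces at constant volume, rather than a molecular material such as indomethacin. The constants are not optimized, so they do not locate a crossover temperature, and we have not shown that the exponent 4 is optimal. The constant in Theorem 1 depends on the total strain. Theorem 2 removes this dependence, but the smallness of $\bar\kappa$ is then a hypothesis. Neither theorem says whether the sample stays amorphous while it flows.

In conclusion, rotational invariance and the finite range of the forces limit how fast the resistance to flow can grow on cooling. For a sample prepared in equilibrium and sheared at any given nonzero stress, the growth is at most Arrhenius.

\section{Materials and Methods}
Throughout, $C$ and $c$ are positive constants that depend only on $a_1,a_2,n,\rho,\zeta$ and may change from line to line. We use parameters $\Lambda\ge1$ and $w\ge w_0$, where $w_0$ is a sufficiently large constant of the same kind. We set $R=w^2$ and assume $L\ge10R$ and $\dot\gamma\le1$. The symbol $\mathcal K$ stands for a factor $\exp(C\Lambda R^2/T)$, which absorbs any power of $\Lambda$, $w$ and $1/T$.

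Several tools are classical. Cutting out and deforming an inclusion goes back to Eshelby \cite{eshelby}. The estimate on compressed regions is in the spirit of Ruelle \cite{ruelle}, the treatment of inertia is in that of hypocoercivity \cite{dms}, and the last step follows the relative entropy method \cite{yau}.

\subsection{Dynamics and free energy balance}
At strain $\gamma=\dot\gamma t$ the cell has Lees-Edwards periods $L\mathbf e_x$, $L(\mathbf e_y+\gamma\mathbf e_x)$ and $L\mathbf e_z$. Every nonzero vector of this lattice has length at least $L$, and $[0,L)^3$ is always a fundamental domain. Brownian motion is
\begin{equation}
d\mathbf r_i=(\dot\gamma y_i\mathbf e_x-\nabla_iU)\,dt+\sqrt{2T}\,d\mathbf W_i ,
\end{equation}
with energy $H=U$. Inertial motion, for unit masses and peculiar velocities $\mathbf v_i$, is
\begin{equation}
\begin{split}
d\mathbf r_i&=(\mathbf v_i+\dot\gamma y_i\mathbf e_x)\,dt,\\
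d\mathbf v_i&=-(\nabla_iU+\dot\gamma v_i^y\mathbf e_x+\zeta\mathbf v_i)\,dt+\sqrt{2\zeta T}\,d\mathbf W_i ,
\end{split}
\end{equation}
with $H=U+\sum_i v_i^2/2$. The $\mathbf W_i$ are independent Wiener processes. The stress is $\sigma=\sigma_c+\sigma_k$, where
\begin{equation}
\sigma_c=\frac1V\Big\langle\sum_{i<j}\tau_{ij}\Big\rangle,\quad \tau_{ij}=\phi_{ij}'(r_{ij})\frac{x_{ij}y_{ij}}{r_{ij}},\quad \sigma_k=-\frac1V\Big\langle\sum_iv_i^xv_i^y\Big\rangle .
\end{equation}
In the Brownian case we put $\sigma_k=0$ and $\zeta=1$.

Let $P$ be the probability density of the system. Let $\boldsymbol\xi_i$ be the gradient of $H+T\ln P$ with respect to $\mathbf r_i$ (Brownian case) or $\mathbf v_i$ (inertial case). The affine flow preserves phase-space volume and changes $\langle H\rangle$ at the rate $V\sigma\dot\gamma$. Hamiltonian motion conserves energy and entropy. The bath adds $\zeta\sum_i\mathrm{div}_i(P\boldsymbol\xi_i)$ to $\partial_tP$. An integration by parts gives the usual balance for $f=\langle H+T\ln P\rangle/V$,
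\begin{equation}
\frac{df}{dt}=\sigma\dot\gamma-\delta,\qquad \delta=\frac\zeta V\Big\langle\sum_i|\boldsymbol\xi_i|^2\Big\rangle .
\end{equation}
The Gibbs state $P_{eq}$ of the current cell has $df_{eq}/d\gamma=\sigma_{eq}$. The excess $h=f-f_{eq}=(T/V)\langle\ln (P/P_{eq})\rangle\ge0$ therefore obeys
\begin{equation}
\frac{dh}{dt}=(\sigma-\sigma_{eq})\dot\gamma-\delta .
\label{balance}
\end{equation}
We also use the Gibbs variational inequality: for any observable $O$,
\begin{equation}
\langle O\rangle\le Vh+T\ln\langle e^{O/T}\rangle_{eq}.
\label{gibbs}
\end{equation}

\subsection{Local stiffness and local stress}
Let $d_i=\min(1,\min_{j\ne i}r_{ij})$. We call $m_i=d_i^{-n}\ge1$ the stiffness of particle $i$, and write $m(G)$ for its sum over a set of particles, or over the particles in a region $G$. The particles $j$ with $d_j\ge d_i$ are at least $d_i$ apart. Hence at most $(3r/d_i)^3$ of them lie within a distance $r$ of particle $i$, for $d_i\le r\le3$. Assign each pair to a member with the smaller $d$, and sum over dyadic ranges of $r$. Since $n>3$, every set $J$ of particles satisfies
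\begin{equation}
\sum_{\{i,j\}\subset J,\ r_{ij}<3}r_{ij}^{-n}\le C\,m(J).
\label{pack}
\end{equation}

Divide $[0,L)^3$ into equal cubes $Q$ with side between $w$ and $2w$. The excess stiffness of a cube and its mean density are
\begin{equation}
e(Q)=\max\{0,\,m(Q)-\Lambda|Q|\},\qquad X=\frac1V\Big\langle\sum_Qe(Q)\Big\rangle .
\end{equation}
The mean total stiffness is at most $V(\Lambda+X)$.

Choose a center $\mathbf o$ uniformly in the cell and measure positions from it. We write $\mathbb E$ for the average over both $\mathbf o$ and $P$, and $B_r$ for the ball of radius $r$ about $\mathbf o$. Let $S$ be the sum of $\tau_{ij}$ over the pairs contained in $B_R$. An interacting pair is counted for a set of centers of volume $|B_R|-O(R^2)$, so Eq.~\ref{pack} gives
\begin{equation}
|\sigma_c|\le\frac{\mathbb E|S|}{|B_R|}+\frac{C(\Lambda+X)}R .
\end{equation}

Let $G$ be either the ball $B_{4R}$ or the shell $\Sigma=\{R-1\le r\le R+w\}$. Let $Y_G$ be the sum of $e(Q)$ over the cubes that meet $G$. In both cases the $4w$-neighborhood of $G$ has volume at most $C|G|$. It follows that $m(G)\le C\Lambda|G|+Y_G$ and $\mathbb EY_G\le C|G|X$.

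We call the center \textit{regular} if $Y_G\le\Lambda|G|$ for both choices of $G$. By Markov's inequality it is irregular with probability at most $CX/\Lambda$. Since $|S|\le C(\Lambda R^3+Y_{B_{4R}})$, irregular centers contribute at most $CR^3X$ to $\mathbb E|S|$. A regular center has
\begin{equation}
m(B_{4R})\le C\Lambda R^3,\qquad m(\Sigma)\le C\Lambda R^2w .
\label{regular}
\end{equation}
We call a regular center \textit{loaded} if $|S|>K_0\Lambda R^3/w$, where the constant $K_0$ is fixed below. With $p$ the probability that the center is loaded, we have shown
\begin{equation}
|\sigma_c|\le C(\Lambda/w+X)+C\Lambda p .
\label{reduce}
\end{equation}

\subsection{Relaxation by a quarter turn}
Consider a configuration with a loaded center, and put $\epsilon=1/(\Lambda R^3)$. The region $R<r<R+w$ contains $\lfloor w/16\rfloor$ disjoint spherical layers of thickness 16. By Eq.~\ref{regular}, one of them has stiffness at most $C\Lambda R^2$, and hence at most that many particles. Within distance one of its middle radius there are more than $C\Lambda R^2$ multiples of $2\epsilon$. We can thus choose $r_0\in2\epsilon\mathbb Z$ such that no particle has $|r-r_0|<\epsilon$, and such that the layer $\mathcal L=\{|r-r_0|<7\}\subset\Sigma$ satisfies
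\begin{equation}
m(\mathcal L)\le C\Lambda R^2 .
\label{layer}
\end{equation}
Particles with $r<r_0$ are called inner, and the others outer.

We construct diffeomorphisms $\psi_\theta$ of space, for $0\le\theta\le3$, which start from the identity and equal it outside $B_{3R}$. Let $\Psi_\theta$ apply $\psi_\theta$ to every particle of a configuration $q$. The free energy cost of the move is
\begin{equation}
\Delta_\theta(q)=U(\Psi_\theta q)-U(q)-T\sum_i\ln\det\nabla\psi_\theta(\mathbf r_i).
\end{equation}

\textit{Opening, $0\le\theta\le1$.} Take a smooth odd function $\alpha$ with $\alpha'\ge-1/2$, $|\alpha'|\le C/\epsilon$ and $|\alpha''|\le C/\epsilon^2$. On the positive axis we require $0\le\alpha\le1$, with $\alpha=1$ on $[\epsilon,1]$ and $\alpha=0$ beyond 4. Move each point radially from $r$ to $r+\theta\alpha(r-r_0)$.

Radii, and differences of radii, shrink at most by a factor 2. The identity
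\[
|\mathbf r-\mathbf r'|^2=(r-r')^2+rr'|\hat{\mathbf r}-\hat{\mathbf r}'|^2
\]
shows that the same holds for all distances. The Jacobian is at least $1/8$ in $\mathcal L$ and equals one elsewhere. No particle moves by more than one, so a pair whose interaction changes initially lies in $\mathcal L$ and has $r_{ij}<3$. Equations~\ref{pot}, \ref{pack} and \ref{layer} give $\Delta_\theta\le C\Lambda R^2$.

At $\theta=1$ the gap $|r-r_0|<1$ is empty. Let $S_{in}$ be the sum of $\tau_{ij}$ over inner pairs at this point. It differs from $S$ only through pairs initially contained in $\Sigma$, so
\begin{equation}
|S_{in}|\ge|S|-C\Lambda R^2w\ge(K_0-C)\Lambda R^2w .
\label{sin}
\end{equation}

\textit{Turning, $1\le\theta\le2$.} Either do nothing, or rotate the ball $r\le r_0-1$ about the $z$ axis by the angle $(\theta-1)\pi/2$. The angle is interpolated smoothly to zero across the empty gap. Inner and outer particles do not interact and the Jacobian of the turn is one, so $\Delta_\theta$ stays constant. The quarter turn maps $(x,y)$ to $(-y,x)$ and changes $S_{in}$ into $-S_{in}$.

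\textit{Straining, $2\le\theta\le3$.} Fix a smooth function $\omega$ equal to one on $[0,2]$ and to zero beyond 3. Displace each point by $\pm(\theta-2)\mathbf u/w$, where
\begin{equation}
\mathbf u=\nabla\times\left[\tfrac14\,\omega(r/R)\,(y^2-x^2)\,\mathbf e_z\right].
\end{equation}
This field has zero divergence, obeys $|\nabla\mathbf u|\le C$, and equals $(y,x,0)/2$ in $B_{2R}$. The Jacobian is $1+O(w^{-2})$, and distances change by a relative amount $O(1/w)$. In particular, inner and outer particles remain out of range.

The derivative of $U$ along $\mathbf u$ is $S_{out}+S_{in}$ without the turn and $S_{out}-S_{in}$ with it. The contribution $S_{out}$ of the outer pairs is the same in both. One of these two numbers has modulus at least $|S_{in}|$. We select that option, together with the sign that lowers $U$.

By Eq.~\ref{pot}, the Taylor remainder of an affected pair is at most $Cw^{-2}r_{ij}^{-n}$, in terms of its original distance. Such pairs lie in $B_{4R}$ and originally have $r_{ij}<4$; Eq.~\ref{pack} holds equally with 4 in place of 3. The remainders and the Jacobians thus cost at most $Cm(B_{4R})/w^2\le C\Lambda R^2$, and
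\[
\Delta_\theta\le C\Lambda R^2-(\theta-2)|S_{in}|/w .
\]
None of the constants in this subsection depends on $K_0$. By Eq.~\ref{sin}, we can fix $K_0$ so large that
\begin{equation}
\max_{0\le\theta\le3}\Delta_\theta\le C_0\Lambda R^2,\qquad \Delta_3\le-\Lambda R^2 ,
\label{barrier}
\end{equation}
with a constant $C_0$.

A move is specified by $r_0$, by the option of turning and by the sign. We therefore have a fixed list of at most $4w/\epsilon$ moves, and every loaded configuration satisfies Eq.~\ref{barrier} for at least one of them.

\subsection{From the barrier to the dissipation}
We first construct a Lipschitz vector field $A=(\mathbf A_1,\dots,\mathbf A_N)$ on configuration space. It acts on, and depends on, only the particles in $B_{4R}$, and almost everywhere it satisfies
\begin{align}
&A\cdot\nabla U-T\,\mathrm{div}A\ \ge\ \mathbf 1_{\rm loaded}-1/w,\label{field}\\
&\sum_i|\mathbf A_i|+\sum_{i,j}|\nabla_j\mathbf A_i|\le\mathcal K .\label{size}
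\end{align}

Define
\[
D(q)=\min\Big\{1,\ \min_{i\ne j}\big[r_{ij}+\mathrm{dist}(\mathbf r_i,B_{3R+1})\big]\Big\}.
\]
For a loaded center, Eq.~\ref{regular} gives $D\ge(C\Lambda R^3)^{-1/n}\ge\epsilon$. Let $\varrho(\ell)$ equal one for $\ell\le0$, zero for $\ell\ge1$, and be linear in between. To each move we attach the weight
\begin{equation}
\chi=\varrho(2-2D/\epsilon)\ \varrho\big(\max_\theta\Delta_\theta-C_0\Lambda R^2\big)\ \varrho(\Delta_3+\Lambda R^2).
\end{equation}
Every loaded configuration has $\chi=1$ for at least one move.

The map $\Psi_\theta$ transports the measure $\chi e^{-U/T}dq$ into $\nu_\theta e^{-U/T}dq$, where
\[
\nu_\theta(\Psi_\theta q)=\chi(q)\,e^{\Delta_\theta(q)/T}.
\]
Thus $\nu_0=\chi$, $\nu_\theta\le\mathcal K$ and $\nu_3\le e^{1-\Lambda R^2}$. With the velocity field $b_\theta=(\partial_\theta\Psi_\theta)\circ\Psi_\theta^{-1}$, the continuity equation reads
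\[
\partial_\theta(\nu_\theta e^{-U/T})+\mathrm{div}(b_\theta\nu_\theta e^{-U/T})=0 .
\]
Integrating over $\theta$, we find that $A'=-T^{-1}\int_0^3b_\theta\nu_\theta\,d\theta$ satisfies
\begin{equation}
A'\cdot\nabla U-T\,\mathrm{div}A'=\chi-\nu_3 .
\end{equation}
Let $A$ be the sum of $A'$ over all moves. Equation~\ref{field} follows, because $(4w/\epsilon)e^{1-\Lambda R^2}\le1/w$.

To check Eq.~\ref{size}, call a quantity polynomial if it is at most $(\Lambda w)^C$. The first two spatial derivatives of $\psi_\theta$ and of its inverse are polynomial, as are the one-particle velocity and its gradient. The cost $\Delta_\theta$ involves only particles in $B_{3R+1}$. Where $\chi\neq0$ these are at least $\epsilon/2$ apart, so their number is polynomial, and so are their inverse distances throughout the move. Hence $\nabla\Delta_\theta$ is polynomial there. The gradient of $D$ is bounded and, almost everywhere, involves at most two particles. The sums in Eq.~\ref{size} thus have polynomially many nonzero terms, each at most $\mathcal K$.

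Averaging Eq.~\ref{field} gives
\begin{equation}
p\le 1/w+\mathcal I,\qquad \mathcal I=\mathbb E[A\cdot\nabla U-T\,\mathrm{div}A].
\label{prob}
\end{equation}
The average over the center also gives
\begin{equation}
\mathbb E\sum_{\mathbf r_i\in B_{4R}}|\boldsymbol\xi_i|^2=|B_{4R}|\,\delta/\zeta .
\label{local}
\end{equation}
This step removes all dependence on the sample size. For Brownian motion, an integration by parts yields $\mathcal I=\mathbb E[A\cdot\xi]\le\mathcal K\sqrt\delta$.

For inertial motion, let $k=\langle\sum_iv_i^2\rangle/V$. Expanding $|\boldsymbol\xi_i|^2$ and integrating the cross term by parts gives $k\le6\rho T+\delta/\zeta$. Equation~\ref{gibbs} with $O=\sum_iv_i^2/4$ gives $k\le C(1+h)$. Now let the center drift with the affine flow, which keeps it uniformly distributed. The equations of motion and Eq.~\ref{size} give
\begin{equation}
\frac d{dt}\mathbb E[v\cdot A]=\mathbb E\big[-A\cdot\nabla U-\zeta\,v\cdot A+v\cdot(v\cdot\nabla)A\big]+O(\mathcal K\dot\gamma\sqrt k).
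\end{equation}
The last term collects the two contributions proportional to $\dot\gamma$; only positions relative to the center, of size at most $4R$, enter it. Since $A$ does not depend on the velocities, integration by parts in $v$ gives
\[
\mathbb E[v\cdot A]=\mathbb E[\xi\cdot A],\qquad
\mathbb E[v\cdot(v\cdot\nabla)A]=\mathbb E[\xi\cdot(v\cdot\nabla)A]+T\,\mathbb E[\mathrm{div}A].
\]
We apply the Cauchy-Schwarz inequality with Eq.~\ref{size}, Eq.~\ref{local} and its analogue for the velocities. Using $k\le C(1+\delta)$,
\begin{equation}
\mathcal I\le-\frac d{dt}\mathbb E[v\cdot A]+\mathcal K(\sqrt\delta+\delta+\dot\gamma).
\end{equation}
Moreover, $|\mathbb E[v\cdot A]|\le\mathcal K\sqrt k\le\mathcal K(1+h)$. Finally, $\langle v_i^xv_i^y\rangle=\langle v_i^x\xi_i^y\rangle$, so that $|\sigma_k|\le C(\sqrt\delta+\delta)$.

We insert these bounds into Eqs.~\ref{prob} and \ref{reduce}, and use $\mathcal K\sqrt\delta\le1/w+w\mathcal K^2\delta$. For both kinds of motion the result is
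\begin{equation}
|\sigma|\le C(\Lambda/w+X)+\mathcal K(\delta+\dot\gamma)+\frac{d\Theta}{dt},\qquad|\Theta|\le\mathcal K(1+h).
\label{key}
\end{equation}
In the inertial case $\Theta=-C\Lambda\,\mathbb E[v\cdot A]$. In the Brownian case the terms in $\dot\gamma$ and $\Theta$ are absent.

\subsection{Free energy of compressed regions}
We show that there is a constant $\Lambda_0$ such that, in every state,
\begin{equation}
X\le C(h+w^{-3})\qquad\text{for }\Lambda=\Lambda_0 .
\label{compress}
\end{equation}
It suffices to prove that every union $G$ of cubes satisfies
\begin{equation}
\langle e^{c\,m(G)/T}\rangle_{eq}\le e^{C|G|/T}.
\label{moment}
\end{equation}
Indeed, $\sum_Qe(Q)$ is the maximum of $m(G)-\Lambda|G|$ over at most $2^{V/w^3}$ such unions. For $\Lambda_0=\max(1,C/c)$, the equilibrium average of $\exp[c\sum_Qe(Q)/T]$ is then at most $2^{V/w^3}$, and Eq.~\ref{gibbs} gives Eq.~\ref{compress}.

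To prove Eq.~\ref{moment}, take $G$ nonempty. Fix a small constant $\lambda$ and call particle $i$ crowded if $d_i<\lambda$. The other particles contribute at most $C\lambda^{-n-3}|G|$ to $m(G)$. Link crowded particles that are less than one apart, and let $I$ be the union of the clusters that have a member in $G$. It remains to bound $\langle e^{c\,m(I)/T}\rangle_{eq}$.

Consider the interacting pairs with a member in $I$. They include the nearest-neighbor pair of each particle of $I$, so their sum of $r_{ij}^{-n}$ is at least $m(I)/2$. In each of them the member with the smaller $d$ belongs to $I$, so their number is at most $\sum_{i\in I}(3/d_i)^3\le27\lambda^{n-3}m(I)$. By Eq.~\ref{pot}, for small $\lambda$, deleting $I$ lowers $U$ by at least $a_1m(I)/4$. With $c=a_1/8$, and $U'$ the energy of the remaining particles,
\begin{equation}
e^{c\,m(I)/T}e^{-U/T}\le e^{-c\lambda^{-n}|I|/T}\,e^{-U'/T}.
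\label{delete}
\end{equation}

Next, take any configuration of at most $N$ particles. At least $3/4$ of the cell lies farther than a fixed distance, depending only on $\rho$, from all of them. By Markov's inequality, at least $3/4$ of the cell has no more than $16\pi\rho/3$ particles within range. A particle of any species can therefore be inserted in half of the cell at an energy cost of at most $C_1$, a constant independent of $\lambda$. Each insertion multiplies the configurational integral by at least $(V/2)e^{-C_1/T}$.

If $|I|=l\ge1$, the particles of $I$ can be joined into a forest whose roots lie in $G$ and whose edges are shorter than one. By Cayley's formula there are $\binom{l-1}{j-1}l^{\,l-j}$ labeled rooted forests with $j$ roots. With $\Omega=4\pi/3$, the volume available to these $l$ particles is thus at most
\[
\sum_{j=1}^l\binom{l-1}{j-1}l^{\,l-j}|G|^j\Omega^{l-j}=|G|(|G|+l\Omega)^{l-1}\le l!\,e^{|G|+l\Omega}.
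\]
We integrate Eq.~\ref{delete} and sum over the at most $N^l/l!$ choices of labels for $I$, obtaining
\begin{equation}
\langle e^{c\,m(I)/T}\rangle_{eq}\le e^{|G|}\sum_{l\ge0}\left[2\rho\,e^{\Omega}\,e^{(C_1-c\lambda^{-n})/T}\right]^l .
\end{equation}
For $\lambda$ small enough, the bracket is below $1/2$ at every $T\le1$. The right side is then at most $2e^{|G|}$, which proves Eq.~\ref{moment}.

Equations~\ref{key} and \ref{compress} give Eq.~\ref{tradeoff}. In the Gibbs state one has $\mathcal I=0$, $\sigma_k=0$ and $h=0$. Equations~\ref{reduce}, \ref{prob} and \ref{compress} then show that, at every strain,
\begin{equation}
|\sigma_{eq}|\le C/w .
\label{eqstress}
\end{equation}

\subsection{Temperature dependence of the viscosity}
Let $W(\gamma)=\int_0^\gamma|\sigma|\,d\gamma'$. Integrating Eq.~\ref{balance} with the help of Eq.~\ref{eqstress},
\begin{equation}
h(\gamma)+\int_0^t\delta\,dt'\le h_0+W(\gamma)+C\gamma/w .
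\label{budget}
\end{equation}
Multiplying Eq.~\ref{key} by $\dot\gamma$ and integrating in time,
\begin{equation}
W(\gamma)\le C\int_0^\gamma\Big(\frac\Lambda w+X\Big)d\gamma'+\mathcal K\dot\gamma\Big[\int_0^t\delta\,dt'+\gamma+2+h_0+h(\gamma)\Big].
\end{equation}
By Eq.~\ref{budget}, the square bracket is at most $W+2h_0+2+C\gamma$. Suppose now that
\begin{equation}
L\ge10w^2,\qquad\mathcal K\dot\gamma\le1/w ,
\label{cond}
\end{equation}
where the second condition follows from $\dot\gamma\le\exp(-C\Lambda w^4/T)$. The term in $W$ can then be absorbed on the left, leaving
\begin{equation}
W(\gamma)\le\frac{C\,[\Lambda(1+\gamma)+h_0]}w+C\int_0^\gamma X\,d\gamma' .
\label{work}
\end{equation}

For Theorem 1, take $h_0=0$ and $\Lambda=\Lambda_0$. Equations~\ref{compress} and \ref{budget} give $X\le CW+C(1+\gamma)/w$. Gronwall's inequality applied to Eq.~\ref{work} yields $\bar\sigma\le C_\Gamma/w$, with $C_\Gamma$ independent of $T$, $L$ and $w$. The choice $w=\max(w_0,2C_\Gamma)/s$ gives $\bar\sigma<s$. For this $w$, Eq.~\ref{cond} follows from Eq.~\ref{slow} when $E$ is large enough.

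For Theorem 2, the particles with $d_i\ge r_*$ contribute at most $Cr_*^{-n-3}|Q|$ to the stiffness of a cube. With $\Lambda=Cr_*^{-n-3}$ we therefore have $X\le\kappa$, and Eq.~\ref{work} becomes
\[
\bar\sigma\le C(\Lambda+h_0/\Gamma)/w+C\bar\kappa .
\]
The choice $w=C\Lambda/s$ gives Eq.~\ref{any}. For this $w$, Eq.~\ref{cond} follows from Eq.~\ref{slow} with $E_*=C\Lambda^5$ in place of $E$. This completes both proofs.

\end{document}
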